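\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Od}{\Omega^{\delta}}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\hS}{\hat{\mathcal{S}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Tloc}{\Theta^{\delta}_{\mathrm{loc}}}
\newcommand{\Det}{\mathrm{det}^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the asymptotics of discrete determinants]
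{A short proof of the asymptotics of discrete Laplacian determinants on
triangulated and quadrangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a surface made of finitely many squares or equilateral triangles, with a
flat unitary bundle and mixed Dirichlet and Neumann boundary conditions, and
discretize it by a symmetric periodic lattice of mesh $\delta$. Izyurov and
Khristoforov proved that the logarithm of the determinant of the discrete
Laplacian has an expansion
\[
A|\Od|+B_{\Dir}|\partial_{\Dir}\Od|+B_{\Neu}|\partial_{\Neu}\Od|+C\log\delta+D+o(1),
\]
in which $D$ is the logarithm of the zeta-regularized determinant plus local
contributions of the singular points. We give a shorter proof in the same
generality. It rests on two facts: the trace of a polynomial of low degree in
the discrete Laplacian is exactly a sum of local terms, and the resolvents
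converge in norm at a power rate. It uses no coupling, no Harnack inequality and
no pointwise asymptotics of discrete heat kernels.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a compact connected surface assembled from finitely many
unit squares, or from finitely many unit equilateral triangles, by identifying
pairs of sides. We call these pieces \emph{tiles}. The boundary, if there is one,
is split by finitely many points into a Dirichlet part $\partial_{\Dir}\Omega$ and
a Neumann part $\partial_{\Neu}\Omega$. We mark finitely many interior
\emph{punctures}, none of them at a cone tip, and fix a bundle of rank $d$ with a
flat unitary connection $\varphi$ on their complement. The cone tips, the punctures
and the corners form the set $\Sing$ of \emph{singular points}. A point where the
boundary condition changes counts as a corner, even if its angle is $\pi$.

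Fix a weighted periodic lattice $\Lambda$ that has the symmetries of the tiling and
$\delta_0^{-2}$ vertices per unit area. Cutting every tile into $N^2$ small copies,
called \emph{plaquettes}, and drawing the lattice on them, we get a graph $\Od$ of
mesh $\delta=\delta_0/N$ with a Laplacian $\Delta^{\Od,\varphi}$. We write $|\Od|$
for the number of plaquettes, and $|\partial_{\Dir}\Od|$, $|\partial_{\Neu}\Od|$ for
the numbers of plaquette sides on the two parts of the boundary. The weights are
normalized so that the random walk has standard Brownian motion as its scaling
limit, and $\Det$ is the product of the non-zero eigenvalues. Precise definitions
are in Sections~\ref{sec:discrete} and~\ref{sec:continuum}.

We give a new proof of the following result.

\begin{thm}[Izyurov and Khristoforov \cite{IK}]\label{thm:main}
As $\delta\to0$,
\begin{equation}\label{eq:main}
\log\Det\Delta^{\Od,\varphi}=A|\Od|+B_{\Dir}|\partial_{\Dir}\Od|
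+B_{\Neu}|\partial_{\Neu}\Od|+C\log\delta+D+o(1),
\end{equation}
with the following coefficients.
\begin{itemize}
\item $A/d$ and $B_{\Neu}/d=-B_{\Dir}/d$ depend only on the lattice. They are given
by the integrals \eqref{eq:AB} of its heat kernel.
\item $C=-2\dim\ker\Delta^{\Omega,\varphi}-d\sum_{p\in\Sing}C_p$, where
$\Delta^{\Omega,\varphi}$ is the Friedrichs Laplacian and
\[
C_p=\begin{cases}
\frac{\alpha}{12\pi}-\frac{\pi}{3\alpha} & \text{at a cone of angle }\alpha,\\[2pt]
\frac{\alpha}{12\pi}-\frac{\pi}{12\alpha} & \text{at a Dirichlet or a Neumann corner of angle }\alpha,\\[2pt]
\frac{\alpha}{12\pi}+\frac{\pi}{24\alpha} & \text{at a mixed corner of angle }\alpha,\\[2pt]
\sum_{n\ge1}\frac{1-d^{-1}\re\Tr M^n}{\pi^2n^2} & \text{at a puncture with monodromy }M.
\end{cases}
\]
\item $D=\log\Det_{\zeta}\Delta^{\Omega,\varphi}+d\sum_{p\in\Sing}D_p$, where
$\Det_{\zeta}$ is the zeta-regularized determinant, and $D_p$ depends only on the
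lattice discretization and on the angle, boundary conditions or monodromy at $p$.
\end{itemize}
\end{thm}

Expansions of this kind were found by Duplantier and David \cite{DD} for rectangles
and tori, where the spectrum is explicit. Kenyon \cite{Ken} treated simply connected
rectilinear domains of the square lattice. Chinta, Jorgenson and Karlsson \cite{CJK}
handled tori of any dimension through the trace of the heat kernel. Finski
\cite{Fin1,Fin2} proved convergence of the eigenvalues for square-lattice
discretizations of half-translation surfaces with Neumann boundary, and deduced a
version of \eqref{eq:main} with less precise terms at the singular points.
Greenblatt \cite{Gre}, independently of \cite{IK}, obtained the expansion with an
explicit error for Dirichlet polygons in the square lattice, whose sides may have
any rational slope. As far as we know, \cite{IK} has the only earlier proof of
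Theorem~\ref{thm:main} in full.

The delicate part of the theorem is the existence of the constants $D_p$. Every
scale between $\delta$ and $1$ contributes at a singular point, so one needs a rate
of convergence that is summable over scales. In \cite{IK} the rate comes from a
local limit theorem on discrete cones, proved with a strong coupling of the walk to
Brownian motion \cite{Ein} and the parabolic Harnack inequality \cite{Del}. Further
arguments there supply uniform heat kernel bounds, a uniform spectral gap, and the
summation of heat kernels over cones, strips and wedges. The proof in \cite{Gre}
also relies on a strong coupling.

We replace all of this by two statements about spectra. First, the trace of a
polynomial of degree at most $cN$ in the discrete Laplacian is \emph{exactly} the
sum of a bulk term, a boundary term and one term for each singular point. By
Chebyshev approximation, the heat trace splits in the same way up to times
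$N^{2-\eta}$. Second, the discrete resolvent converges in norm at a power rate, by a
short energy estimate. This describes the heat trace from times $N^{2-\eta}$ onwards.
Comparing the two descriptions where they meet gives the long-time behavior of the
local terms, with a rate. Thus infinite discrete cones never have to be analyzed.

The theta function approach is that of \cite{CJK,IK}, and the double of the surface
is used in \cite{IK}. Working with eigenvalues is closer to \cite{Fin1,Fin2}, and it
is remarked in \cite{IK} that eigenvalue convergence could replace some of the steps
there. The individual tools are known. The Chebyshev expansion is a continuous-time
form of Carne's formula \cite{Car}, the correctors come from periodic homogenization
\cite{BLP}, and the decay of energy at a singular point is Widman's hole filling
\cite{Wid}. For norm resolvent convergence of graph Laplacians in other settings, see
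\cite{PS,MNT}. The continuum heat trace expansion is classical \cite{Kac,Che,NRS}; we
include a proof that covers all four kinds of singular points at once. No result of
\cite{IK} is used. Besides two Bessel function identities, we need only textbook
facts: the min-max principle, the Rellich and Sobolev embeddings, interior estimates
for the planar Laplace and heat equations, contractivity of heat semigroups in $L^1$
and $L^\infty$, and the martingale central limit theorem.

\section{Discrete Laplacians and theta functions}\label{sec:discrete}

We put $h=1/N$. The symbols $\lesssim$, $O(\cdot)$ and $c>0$ involve constants that
do not depend on $N$, which is always assumed large.

Let $T$ be the square $[0,1]^2$ or the triangle with vertices $0,1,e^{i\pi/3}$, and
let $\mathcal G$ be the symmetry group of the corresponding tiling of the plane. A
\emph{lattice} is a connected, locally finite, $\mathcal G$-invariant graph $\Lambda$
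in the plane, with positive edge weights $w_{xy}$ and finitely many vertices in $T$.
Edges may cross. Let $\Delta^{\Lambda}f(x)=\sum_yw_{xy}(f(x)-f(y))$, let $X_\tau$ be
the walk that jumps at rates $w_{xy}$, and let $P(x,y,\tau)$ be its transition
probabilities. The normalization is that $hX_{\delta^{-2}t}$ has limiting covariance
$t\,\mathrm{Id}$. With $1/\omega_x$ the number of tiles containing $x$, set
\begin{equation}\label{eq:ab}
a(\tau)=\sum_{x\in T}\omega_xP(x,x,\tau),\qquad
b(\tau)=\frac12\sum_{0\le\re x<1}P(x,\bar x,\tau).
\end{equation}

We encode the boundary conditions in a bundle. Let $\hO$ consist of two copies of
$\Omega$ glued along $\partial\Omega$ (disjoint if $\partial\Omega=\emptyset$), let
$\sigma$ exchange them, and let $\hS$ be the preimage of $\Sing$. Glue the two copies
of the bundle by $+1$ along $\partial_{\Neu}\Omega$ and by $-1$ along
$\partial_{\Dir}\Omega$. This gives a flat unitary bundle on $\hO$ minus the punctures
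and the mixed corners. The involution $\sigma$ acts on its sections. In a parallel
trivialization, an invariant section is even across $\partial_{\Neu}\Omega$ and odd
across $\partial_{\Dir}\Omega$.

As in \cite{IK}, a mixed corner $p$ inside a side of a tile is approximated by
plaquette corners $p^\delta\to p$, and a puncture $p$ by points $p^\delta\to p$ that
have a fixed position in their plaquette. The \emph{type} of a singular point is its
angle together with its boundary conditions, or, for a puncture, its monodromy
together with this position. Until the end of Section~\ref{sec:proof} we move the
singular points of $\Omega$ to their approximations $p^\delta$. They stay uniformly
separated, and all our estimates are uniform under this displacement.

By $\mathcal G$-invariance, the copies of the lattice drawn on the plaquettes fit
together to a graph $\hO^\delta$ that is locally a copy of $h\Lambda$ outside an
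$O(h)$-neighborhood of $\hS$. Inside this neighborhood a convention may be needed,
since a vertex or an edge can meet a tip. We allow any convention, including vertex
masses $m_x>0$ that differ from $1$ only there, provided that:
\begin{enumerate}
\item[(D1)] the graph, weights and masses are $\sigma$-invariant, and the edges are
curves of length $O(h)$ along which the bundle is defined;
\item[(D2)] the graph is connected on each component of $\hO$;
\item[(D3)] after rescaling by $N$, the graph near $p$ depends only on the type of $p$.
\end{enumerate}
This includes the discretizations of \cite{IK}. (A vertex at a mixed corner is moved
slightly to the side whose condition it carries, and an edge through such a corner is
split into two mirror images.) With $\varphi_{yx}$ the parallel transport along an
edge, the operator
\[
\hD^\delta f(x)=m_x^{-1}\sum_{y\sim x}w_{xy}\bigl(f(x)-\varphi_{yx}f(y)\bigr)
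\]
is self-adjoint for $\langle f,g\rangle=\delta^2\sum_xm_x\langle f(x),g(x)\rangle$
and commutes with $\sigma$. Its restriction to invariant sections is
$\Delta^\delta:=\Delta^{\Od,\varphi}$. The discrete theta function is
$\Theta^\delta(\tau)=\Tr e^{-\tau\Delta^\delta}$.

For a function $f$ on $[0,\infty)$ with a limit at infinity, define
\[
\LL[f]=-\int_0^\infty\Bigl(f(t)-f(0)e^{-t}-f(\infty)(1-e^{-t})\Bigr)\frac{dt}t
\]
when the integral converges absolutely. Frullani's formula gives
$\LL[e^{-\lambda t}]=\log\lambda$ for $\lambda>0$, and $\LL[1]=0$. Hence
\begin{equation}\label{eq:L}
\log\Det\Delta^\delta=\LL[\Theta^\delta],\qquad
\LL[f(\lambda\,\cdot)]=\LL[f]+\bigl(f(0)-f(\infty)\bigr)\log\lambda .
\end{equation}

\section{Theta and zeta functions in the continuum}\label{sec:continuum}

Let $\hD$ be the operator of the form $\frac12\int|\nabla u|^2$ on $H^1$ sections over
$\hO$. Its restriction $\Delta$ to invariant sections corresponds to the same form on
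$H^1$ sections over $\Omega$ that vanish on $\partial_{\Dir}\Omega$. Points have zero
capacity, so $\Delta$ is the Friedrichs Laplacian $\Delta^{\Omega,\varphi}$, normalized
as the generator of Brownian motion. Let $\lambda_1\le\lambda_2\le\dots$ be its
eigenvalues and $\Theta(t)=\sum_je^{-t\lambda_j}$. Its kernel consists of the parallel
invariant sections; let $k$ be its dimension.

The displacement $p\mapsto p^\delta$ is realized by homeomorphisms of $\Omega$ whose
bi-Lipschitz constants tend to $1$. By min-max, it preserves $k$ and multiplies each
$\lambda_j$ by $1+o(1)$, uniformly in $j$.

Put $\ell=|\partial_{\Neu}\Omega|-|\partial_{\Dir}\Omega|$ and
\[
Z(t)=d\Bigl(\frac{|\Omega|}{2\pi t}+\frac{\ell}{4\sqrt{2\pi t}}
-\frac12\sum_{p\in\Sing}C_p\Bigr),\qquad W(t)=\Theta(t)-Z(t).
\]
The next lemma is proved in Section~\ref{sec:log}.

\begin{lem}\label{lem:heat}
$W(t)=O(\sqrt t)$ for $0<t\le1$.
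\end{lem}

In particular $j/e\le\Theta(1/\lambda_j)\lesssim1+\lambda_j$ for $j>k$, so that
\begin{equation}\label{eq:weyl}
\lambda_j\ge cj\qquad(j>k).
\end{equation}
We have $W(0)=0$, $W(\infty)=k+\frac d2\sum_pC_p=-C/2$, and
$W(t)-W(\infty)=O(t^{-1/2})$ for $t\ge1$.

For $\re s>1$, the function $\zeta(s)=\sum_{j>k}\lambda_j^{-s}$ satisfies
$\Gamma(s)\zeta(s)=\int_0^\infty(\Theta(t)-k)t^{s-1}dt$. Split the integral at $t=1$
and continue it analytically. The contributions of the terms $t^{-1}$ and $t^{-1/2}$
of $Z$ from the two halves cancel, and for $|\re s|<\frac12$ we get
\[
\zeta(s)=-W(\infty)+\frac1{\Gamma(s)}\int_0^\infty
\bigl(W(t)-W(\infty)(1-e^{-t})\bigr)t^{s-1}dt .
\]
Therefore
\begin{equation}\label{eq:zeta}
\log\Det_\zeta\Delta:=-\zeta'(0)=\LL[W].
\end{equation}

\section{The key formula for the discrete theta function}\label{sec:key}

Put $\ell^\delta=|\partial_{\Neu}\Od|-|\partial_{\Dir}\Od|=N\ell$. In
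Section~\ref{sec:local} we attach to each type of singular point a smooth function
$c_p$ on $[0,\infty)$ that depends only on this type and on the lattice. The local
part of the theta function is
\[
\Tloc(\tau)=d\Bigl(|\Od|\,a(\tau)+\ell^\delta\,b(\tau)+\sum_{p\in\Sing}c_p(\tau)\Bigr).
\]

\begin{prop}\label{prop:key}
There is $\eps>0$ such that $a(\tau)$, $b(\tau)$ and $c_p(\tau)+C_p/2$ are
$O(\tau^{-\eps})$ as $\tau\to\infty$, and
\begin{equation}\label{eq:key}
\Theta^\delta(\tau)=\Tloc(\tau)+W(\delta^2\tau)+e^\delta(\tau),\qquad
\int_0^\infty|e^\delta(\tau)|\frac{d\tau}\tau=O(\delta^\eps).
\end{equation}
\end{prop}

Applying $\LL$ to \eqref{eq:key} will give \eqref{eq:main} term by term. The function
$\Tloc$ produces the lattice-dependent constants, and $W$ produces the universal ones.
We prove \eqref{eq:key} by comparing $\Theta^\delta(\tau)$ with $\Theta(\delta^2\tau)$
for large $\tau$ and with $\Tloc(\tau)$ for small $\tau$.

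\section{Contributions from the low spectrum}\label{sec:low}

In this section we work on $\hO$, which has no boundary. Let $H^\delta$ be the space of
all sections over $\hO^\delta$, and let $L^\delta=\delta^{-2}\hD^\delta$. Set
\[
Q(u)=\|u\|^2+\tfrac12\|\nabla u\|^2,\qquad
Q^\delta(f)=\langle(1+L^\delta)f,f\rangle
=\|f\|^2+\sum_{\text{edges}}w_{xy}|f(x)-\varphi_{yx}f(y)|^2 .
\]
Call a section \emph{$\rho$-flat} if it is smooth off $\hS$ and parallel within
distance $\rho$ of $\hS$. Such a section lies in the domain of $\hD$. We need three
lemmas, which are proved in Section~\ref{sec:lemmas}.

\begin{lem}[Interpolation]\label{lem:interp}
There is a linear isometry $J:H^\delta\to L^2$, commuting with $\sigma$, such that for
each $f\in H^\delta$ some $\tilde f\in H^1$ satisfies
\[
Q(\tilde f)\lesssim Q^\delta(f),\qquad\|\tilde f-Jf\|^2\lesssim h\,Q^\delta(f).
\]
\end{lem}

\begin{lem}[Consistency]\label{lem:cons}
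If $\rho/h$ is large enough, then for each $\rho$-flat $v$ some $v^\delta\in H^\delta$
satisfies
\[
\|Jv^\delta-v\|+\|JL^\delta v^\delta-\hD v\|\lesssim h\|v\|_{C^3}.
\]
\end{lem}

\begin{lem}[Flattening]\label{lem:flat}
There is $\gamma\in(0,\frac12)$ such that, if $u=(1+\hD)^{-1}g$ with $\|g\|\le1$ and
$\rho$ is small, then some $\rho$-flat $v$ satisfies
\[
Q(u-v)\lesssim\rho^{2\gamma},\qquad\|v\|_{C^3}\lesssim\rho^{-4}.
\]
\end{lem}

Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $\delta^{-2}\Delta^\delta$, continued
by $\mu_j=\infty$ once they are exhausted.

\begin{prop}\label{prop:res}
With $\beta=\gamma/10$, we have $\|J(1+L^\delta)^{-1}J^*-(1+\hD)^{-1}\|\lesssim h^\beta$.
Consequently, uniformly in $j$,
\begin{equation}\label{eq:eig}
\Bigl|\frac1{1+\mu_j}-\frac1{1+\lambda_j}\Bigr|\lesssim h^\beta .
\end{equation}
\end{prop}

\begin{proof}
Let $\|g\|\le1$, and take $u$, $v$, $v^\delta$ from the lemmas with $\rho=h^{1/10}$.
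Put $f=(1+L^\delta)^{-1}J^*g-v^\delta$. In the identity
\[
Q^\delta(f)=\langle g-J(1+L^\delta)v^\delta,Jf\rangle,
\]
replace $J(1+L^\delta)v^\delta$ by $(1+\hD)v$, and then $Jf$ by $\tilde f$. The total
error is $O(h^{1/2}\rho^{-4})Q^\delta(f)^{1/2}$, and $h^{1/2}\rho^{-4}=\rho$. What
remains is
\[
\langle g-(1+\hD)v,\tilde f\rangle=Q(u-v,\tilde f)=O(\rho^\gamma)\,Q^\delta(f)^{1/2}.
\]
So $\|f\|\le Q^\delta(f)^{1/2}\lesssim\rho^\gamma$. Each term on the right of
\[
J(1+L^\delta)^{-1}J^*g-u=Jf+(Jv^\delta-v)+(v-u)
\]
therefore has norm $O(\rho^\gamma)$, which proves the first claim. Restricting both
operators to invariant sections and applying min-max gives \eqref{eq:eig}.
\end{proof}

\begin{cor}\label{cor:long}
We have $\dim\ker\Delta^\delta=k$. If $0<\eta\le\beta/4$, then
\[
|\Theta^\delta(\delta^{-2}t)-\Theta(t)|\lesssim h^\eta e^{-ct}\qquad\text{for }t\ge h^\eta .
\]
\end{cor}

\begin{proof}
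Parallel sections restrict to elements of $\ker\Delta^\delta$, so $\mu_j=\lambda_j=0$ for
$j\le k$. For $j>k$, \eqref{eq:weyl} and \eqref{eq:eig} give $\mu_j\ge c\min(j,h^{-\beta})$.
This proves the first claim.

The derivative of $e^{-t\lambda}$ with respect to $(1+\lambda)^{-1}$ is
$t(1+\lambda)^2e^{-t\lambda}$, which is $O(t^{-1}e^{-ct})$ when $\lambda$ is bounded away
from $0$. By \eqref{eq:eig}, the indices $j\le h^{-2\eta}$ contribute
$O(h^{\beta-3\eta}e^{-ct})$ to the difference. Only $O(h^{-2})$ of the $\mu_j$ are finite,
so the other indices contribute $O(h^{-2}\exp(-ch^{-2\eta}t))$ to each theta function.
This is small enough because $h^{-2\eta}t\ge\max(h^{-\eta},t)$.
\end{proof}

\section{Local contributions}\label{sec:local}

Choose $\kappa$, independent of $N$, so that $[0,2\kappa]$ contains the spectra of
$\Delta^\Lambda$ and $\hD^\delta$, and write $\|F\|=\sup_{[0,2\kappa]}|F|$. For a polynomial
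$F$, define $a[F]$ and $b[F]$ by \eqref{eq:ab}, with the matrix of $F(\Delta^\Lambda)$ in
place of $P$. If $\deg F\le n$, then $|a[F]|\lesssim\|F\|$ and $|b[F]|\lesssim(n+1)\|F\|$.

\begin{lem}\label{lem:poly}
For each type of singular point there is a linear functional $c_p$ on polynomials, with
$|c_p[F]|\lesssim(\deg F+1)^2\|F\|$, such that whenever $\deg F\le cN$,
\[
\Tr F(\Delta^\delta)=d\Bigl(|\Od|\,a[F]+\ell^\delta\,b[F]+\sum_{p\in\Sing}c_p[F]\Bigr).
\]
\end{lem}

\begin{proof}
Let $\deg F\le n\le cN$. The projection onto invariant sections is $\frac12(1+\sigma)$, so
\[
\Tr F(\Delta^\delta)=\sum_{x\in\hO^\delta}\tfrac12\Tr F(\hD^\delta)(x,x)
+\sum_{x\in\hO^\delta}\tfrac12\Tr\bigl(\sigma F(\hD^\delta)\bigr)(x,x).
\]
Both summands at $x$ are bounded by $d\|F\|$ and are determined by the ball of radius
$O((n+1)h)$ around $x$. The second vanishes unless this ball meets $\partial\Omega$. Share
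the first summand equally among the plaquettes that contain $x$. Share the second equally
among the plaquette sides on $\partial\Omega$ that are nearest to $x$.

Let $K$ be a large constant. At distance more than $K(n+1)h$ from $\hS$, the relevant balls
are pieces of the lattice with a trivial bundle. There, each plaquette receives
$\frac12d\,a[F]$, each Neumann side receives $d\,b[F]$, and each Dirichlet side receives
$-d\,b[F]$. Note that $\hO$ has $2|\Od|$ plaquettes. Define $d\,c_p[F]$ as the sum of the
deviations from these values over the plaquettes and sides within $K(n+1)h$ of the preimage
of $p$. For small $c$ these neighborhoods are disjoint, and the identity follows.

Enlarging the neighborhood does not change the sum. By (D3), the sum depends only on $F$
and the type of $p$, so taking $N$ large defines $c_p[F]$ for all $F$, linearly. It involves
$O((n+1)^2)$ vertices and plaquettes and $O(n+1)$ sides, which gives the bound. Near a cone
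tip or a corner the bundle is a sum of $d$ equal line bundles, so there $c_p$ does not
depend on $d$.
\end{proof}

We now define the entire function
\[
c_p(\tau)=\sum_{n\ge0}\frac{(-\tau)^n}{n!}\,c_p[x^n].
\]
The same series with $a$ or $b$ in place of $c_p$ gives the functions \eqref{eq:ab}.

\begin{cor}\label{cor:short}
For every $\eta\in(0,1)$ we have $|\Theta^\delta(\tau)-\Tloc(\tau)|\lesssim\delta^2\tau$ when
$\delta^2\tau\le2h^\eta$.
\end{cor}

\begin{proof}
Let $Y$ be the position at time $\kappa\tau$ of the rate one simple random walk on $\Z$, so
that $\E\cos(Y\vartheta)=e^{-\kappa\tau(1-\cos\vartheta)}$. Let $F_n$ be the Chebyshev
polynomial defined by $F_n(\kappa(1-\cos\vartheta))=\cos n\vartheta$. Then $\|F_n\|=1$ and
\[
e^{-\tau x}=\E F_{|Y|}(x),\qquad x\in[0,2\kappa].
\]
For fixed $\tau$, this series and the Taylor series both converge faster than any power of
the degree. The functionals $a$, $b$, $c_p$ grow at most quadratically in the degree, so they
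give the same result on either series.

By Lemma~\ref{lem:poly}, the terms with $|Y|\le cN$ cancel in $\Theta^\delta-\Tloc$, and each
of the other terms is $O(Y^4)$. The walk has moments $\E Y^{2q}\lesssim\tau+\tau^q$ for every
integer $q\ge3$. Hence, with $t=\delta^2\tau$,
\[
|\Theta^\delta(\tau)-\Tloc(\tau)|\lesssim\E\bigl[Y^4;|Y|>cN\bigr]
\lesssim h^{2q-4}(\tau+\tau^q)\lesssim t+h^{-4}t^q .
\]
It remains to take $q$ with $\eta(q-1)\ge4$.
\end{proof}

The ranges of Corollaries~\ref{cor:long} and~\ref{cor:short} overlap, and this determines the
behavior of $a$, $b$, $c_p$ at infinity. Put
\[
a^*(\tau)=a(\tau)-\frac{|T|}{2\pi\delta_0^2\tau},\qquad
b^*(\tau)=b(\tau)-\frac1{4\delta_0\sqrt{2\pi\tau}},\qquad
c_p^*(\tau)=c_p(\tau)+\frac{C_p}2 .
\]
These functions do not depend on $N$. Since $|\Omega|=h^2|T||\Od|$ and $\ell=h\ell^\delta$,
\begin{equation}\label{eq:star}
\Tloc(\tau)-Z(\delta^2\tau)=d\Bigl(|\Od|\,a^*(\tau)+\ell^\delta\,b^*(\tau)
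+\sum_{p\in\Sing}c_p^*(\tau)\Bigr).
\end{equation}

\begin{cor}\label{cor:tails}
Fix a type $p$ and a small enough $\eta>0$, and let
$N_\tau=\lfloor(\delta_0^2\tau)^{1/(2-\eta)}\rfloor$. As $\tau\to\infty$,
\[
N_\tau^2\,|a^*(\tau)|+N_\tau\,|b^*(\tau)|+|c_p^*(\tau)|\lesssim N_\tau^{-\eta/2}.
\]
\end{cor}

\begin{proof}
We use finitely many auxiliary surfaces, and take $\eta$ small enough for all of them.
Discretize one of them with $N=N_\tau$. Then $t=\delta^2\tau$ lies in $[h^\eta,2h^\eta]$. By
Corollary~\ref{cor:short}, Corollary~\ref{cor:long} and Lemma~\ref{lem:heat}, the quantities
$\Tloc(\tau)$, $\Theta^\delta(\tau)$, $\Theta(t)$ and $Z(t)$ agree up to $O(h^{\eta/2})$. So
the right side of \eqref{eq:star} is $O(N_\tau^{-\eta/2})$.

A torus has no boundary and no singular points, and gives the bound on $a^*$. A cylinder with
Neumann boundary then gives the bound on $b^*$. Thus $\sum_pc_p^*(\tau)=O(N_\tau^{-\eta/2})$ on
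each surface, and it remains to separate the types.

A single tile with Dirichlet boundary has corners of one type only, so this type satisfies the
bound. The same holds for a regular hexagon of six triangles. A tile with exactly one Neumann
side then gives the bound for the mixed corner of a tile. Now let $p$ be any cone tip or corner.
Arrange tiles around a common vertex so as to reproduce $p$, and put the Dirichlet condition on
the boundary sides that do not contain $p$. All other singular points of this surface have types
already treated, so the bound holds for $p$. For a puncture, use a single Dirichlet tile
punctured near its center.
\end{proof}

\section{Explicit computation of the logarithmic term}\label{sec:log}

This section concerns only the continuum.

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Let $\hat P$ be the heat kernel of $\hD$. Then $\Theta(t)=\int_\Omega\varrho(z,t)\,dz$, where
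$\varrho(z,t)$ is the trace of $\hat P(z,z,t)+\sigma\hat P(\sigma z,z,t)$.

We first recall why $\varrho$ can be computed locally. Suppose that a ball of $\hO$, with its
bundle, agrees with a ball in the plane or a ball around the tip of an infinite cone, and let
$P'$ be the heat kernel of this model. Let $\chi$ be a cutoff supported in the ball and equal to
$1$ on a smaller concentric ball, and let $z$ lie in a still smaller one. Extended by zero to
$t\le0$, the function $P'(\cdot,z,t)$ solves the heat equation near $\supp\nabla\chi$ and is
bounded in $L^1$. By interior estimates, it and its gradient are bounded on $\supp\nabla\chi$.
So $\chi P'$ solves the heat equation on $\hO$ with a bounded source. Duhamel's formula and
contractivity in $L^\infty$ give $\hat P(\cdot,z,t)=\chi P'(\cdot,z,t)+O(t)$, uniformly.

Fix disjoint discs of a small radius $r_0$ around the singular points. Outside them,
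\begin{equation}\label{eq:half}
\varrho(z,t)=\frac d{2\pi t}\bigl(1\pm e^{-2y^2/t}\bigr)+O(t),
\end{equation}
where $y$ is the distance from $z$ to $\partial\Omega$, and the sign is $+$ near
$\partial_{\Neu}\Omega$ and $-$ near $\partial_{\Dir}\Omega$. The circles meet $\partial\Omega$ at
right angles, so the length of a level set of $y$ differs by $O(y^2)$ from its length at $y=0$.
Since $\int_0^\infty(2\pi t)^{-1}e^{-2y^2/t}dy=1/(4\sqrt{2\pi t})$, the complement of the discs
contributes its share of the area and length terms of $Z$, up to $O(\sqrt t)$.

In the disc around $p$ we may replace $\Omega$ by the infinite cone or wedge of angle $\alpha$.
Diagonalizing the monodromy, we may assume $d=1$. Let $\nu^2$, with $\nu\ge0$, run over the
eigenvalues of $-d^2/d\vartheta^2$ on the unit arc. By separation of variables
\cite[Section 3]{Che}, the integral of $\varrho$ over the arc of radius $r$ is
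\begin{equation}\label{eq:arc}
\frac rt\,e^{-r^2/t}\sum_\nu I_\nu\Bigl(\frac{r^2}t\Bigr)
=\frac{\alpha r}{2\pi t}+\frac{\varsigma}{4\sqrt{2\pi t}}
+\frac1{\sqrt t}\,R\Bigl(\frac r{\sqrt t}\Bigr).
\end{equation}
Here $I_\nu$ is the modified Bessel function, $\varsigma\in\{0,\pm2\}$ is the number of Neumann
sides at $p$ minus the number of Dirichlet sides, and the equality defines $R$. The function $R$
is locally bounded on $[0,\infty)$. Formula \eqref{eq:half} holds on the model as well.
Integrating it over the arc $r=1$ shows that the last term of \eqref{eq:arc} is then $O(\sqrt t)$,
that is, $R(r)=O(r^{-2})$ as $r\to\infty$. So the disc contributes its share of the area and length
terms, plus $\int_0^\infty R+O(\sqrt t)$.

It remains to show that $\int_0^\infty R=-C_p/2$. We use the Laplace transform
$\int_0^\infty e^{-u\cosh\xi}I_\nu(u)\,du=e^{-\nu\xi}/\sinh\xi$ \cite[\S13.2]{Wat}. With
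$\cosh\xi=1+s$, it gives
\begin{equation}\label{eq:abel}
\int_0^\infty e^{-sr^2}R(r)\,dr=\frac1{2\sinh\xi}\sum_\nu e^{-\nu\xi}
-\frac\alpha{4\pi s}-\frac\varsigma{8\sqrt{2s}} .
\end{equation}
Summing geometric series, we find
$\sum_\nu e^{-\nu\xi}=\frac\alpha{\pi\xi}+\frac\varsigma4+\beta_p\xi+O(\xi^2)$, with the following
values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{model} & \nu & \beta_p\\ \hline
\text{cone, monodromy }e^{2\pi i\theta},\ 0\le\theta<1 & \frac{2\pi}\alpha|n+\theta|,\ n\in\Z
 & \frac{2\pi}\alpha\bigl(\theta^2-\theta+\frac16\bigr)\\
\text{Neumann or Dirichlet wedge} & \frac\pi\alpha n,\ n\ge0\text{ or }n\ge1 & \frac\pi{12\alpha}\\
\text{mixed wedge} & \frac\pi\alpha\bigl(n+\frac12\bigr),\ n\ge0 & -\frac\pi{24\alpha}
\end{array}
\]
Letting $s=\xi^2/2+\xi^4/24+\dots$ tend to $0$ in \eqref{eq:abel}, we obtain
\[
-2\int_0^\infty R=\frac\alpha{12\pi}-\beta_p .
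\]
This is $C_p$ for cones ($\theta=0$) and for corners. For a puncture, $\alpha=2\pi$ and the value is
$\theta(1-\theta)=\pi^{-2}\sum_{n\ge1}(1-\cos2\pi n\theta)n^{-2}$. Its average over the eigenvalues
$e^{2\pi i\theta}$ of $M$ is $C_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\eta$ small enough for Corollary~\ref{cor:long}, and for Corollary~\ref{cor:tails} with each
$p\in\Sing$. The decay of $a$, $b$ and $c_p+C_p/2$ follows from Corollary~\ref{cor:tails}. Let
$\tau_0=\delta^{-2}h^\eta$.

For $\tau\le\tau_0$, Corollary~\ref{cor:short} and Lemma~\ref{lem:heat} give
\[
|e^\delta(\tau)|\le|\Theta^\delta(\tau)-\Tloc(\tau)|+|W(\delta^2\tau)|\lesssim(\delta^2\tau)^{1/2}.
\]
For $\tau\ge\tau_0$ we have $N_\tau\ge N$. Corollary~\ref{cor:long}, \eqref{eq:star} and
Corollary~\ref{cor:tails} give
\[
|e^\delta(\tau)|\le|\Theta^\delta(\tau)-\Theta(\delta^2\tau)|+|\Tloc(\tau)-Z(\delta^2\tau)|
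\lesssim h^\eta e^{-c\delta^2\tau}+N_\tau^{-\eta/2}.
\]
Since $N_\tau\ge\frac12N(\tau/\tau_0)^{1/(2-\eta)}$, both bounds have integral $O(h^{\eta/2})$ against
$d\tau/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\LL$ to \eqref{eq:key}. The function $e^\delta$ vanishes at $0$ and at infinity, so
$\LL[e^\delta]=O(\delta^\eps)$. By \eqref{eq:L}, \eqref{eq:zeta} and $W(0)-W(\infty)=C/2$,
\[
\log\Det\Delta^\delta=d\,\LL[a]\,|\Od|+d\,\LL[b]\,\ell^\delta+d\sum_{p\in\Sing}\LL[c_p]
+\log\Det_\zeta\Delta+C\log\delta+O(\delta^\eps).
\]
This is \eqref{eq:main} with $D_p=\LL[c_p]$, $A=d\,\LL[a]$ and $B_{\Neu}=-B_{\Dir}=d\,\LL[b]$.
Explicitly,
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=-d\sum_{x\in T}\omega_x\int_0^\infty\bigl(P(x,x,t)-e^{-t}\bigr)\frac{dt}t,\\
B_{\Neu}&=-\frac d2\sum_{0\le\re x<1}\int_0^\infty
\bigl(P(x,\bar x,t)-\mathbf 1_{x=\bar x}\,e^{-t}\bigr)\frac{dt}t .
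\end{aligned}
\end{equation}

So far $\Delta$ has been the Laplacian of the surface with singular points at $p^\delta$. By the
eigenvalue comparison in Section~\ref{sec:continuum}, its function $W$ converges pointwise to that of
the original surface, and $W(\infty)$ is unchanged. The bounds $W(t)=O(\sqrt t)$ for $t\le1$ and
$W(t)-W(\infty)=O(t^{-1/2})$ for $t\ge1$ are uniform. By dominated convergence, undoing the displacement
changes $\log\Det_\zeta\Delta=\LL[W]$ by $o(1)$.
\end{proof}

\section{Proof of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
A plaquette has area $h^2|T|=\delta^2\sum_{x\in T}\omega_x$. We can therefore divide each plaquette
outside an $O(h)$-neighborhood of $\hS$ among its vertices, giving area $\omega_x\delta^2$ to $x$.
Divide the $O(1)$ remaining plaquettes among nearby vertices in a fixed way, so that every vertex gets
some area, and make all choices $\sigma$-symmetric. Each vertex $x$ then owns a cell $U_x$ within
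distance $O(h)$ of it. All the areas $|U_x|$ are comparable to $\delta^2$, and $|U_x|=m_x\delta^2$ with
$O(1)$ exceptions.

On $U_x$, let $J_0f$ be $f(x)$ transported along paths of length $O(h)$, chosen measurably and
symmetrically, and put $Jf=(m_x\delta^2/|U_x|)^{1/2}J_0f$. Then $J$ is an isometry that commutes with
$\sigma$. It differs from $J_0$ by a bounded factor on a set $U$ of area $O(h^2)$, and agrees with it
elsewhere.

Let $\psi_z$ be the piecewise linear or bilinear hat functions at the plaquette corners $z$. They sum to
$1$, and $|\nabla\psi_z|\lesssim h^{-1}$. Let $B_z$ be a ball of radius $O(h)$ around $z$ that contains
each cell meeting $\supp\psi_z$, together with its vertex and its transport paths. Let $E_z(f)$ be the sum
of $w_{xy}|f(x)-\varphi_{yx}f(y)|^2$ over the edges within distance $Kh$ of $z$. We claim that, for a large
constant $K$, there is a parallel section $s_z$ over $B_z$ with
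\begin{equation}\label{eq:poinc}
\sum_{x\in B_z}|f(x)-s_z(x)|^2\lesssim E_z(f).
\end{equation}

Up to rescaling and isomorphism there are only finitely many local pictures, independently of $N$. By
finite-dimensional linear algebra it is enough to prove the claim when $E_z(f)=0$. The lattice is connected
and periodic, so any two vertices of a disc are joined by a path that stays within a bounded number of
lattice steps of the disc. If $z$ is many lattice steps from $\hS$, this shows that $f$ is parallel on $B_z$.
If $z$ is near $p\in\hS$, it shows that $f$ agrees with a single parallel section on a wide annulus around $p$
that encloses $B_z$. This section extends to the punctured disc inside the annulus. By (D2), every vertex in
the disc is joined to the annulus, so $f$ agrees with the section there too. This proves \eqref{eq:poinc}.

Put $\tilde f=\sum_z\psi_zs_z$. Then
\[
\tilde f-J_0f=\sum_z\psi_z\,(s_z-J_0f),\qquad\nabla\tilde f=\sum_z\nabla\psi_z\otimes(s_z-J_0f),
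\]
and $|s_z-J_0f|=|s_z(x)-f(x)|$ on $U_x\cap\supp\psi_z$. By \eqref{eq:poinc},
\[
h^{-2}\|\tilde f-J_0f\|^2+\|\nabla\tilde f\|^2\lesssim\sum_zE_z(f)\lesssim Q^\delta(f).
\]
Hence $Q(\tilde f)\lesssim Q^\delta(f)$. To pass from $J_0$ to $J$, use the H\"older and Sobolev inequalities:
$\|\tilde f\|_{L^2(U)}^2\le|U|^{1/2}\|\tilde f\|_{L^4}^2\lesssim h\,Q(\tilde f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
On periodic functions, $\Delta^\Lambda$ is the Laplacian of a finite connected graph, so it is invertible on
those of mean zero. The function $x\mapsto\sum_yw_{xy}(x-y)$ is periodic, and has mean zero because each edge
appears with both signs. So there is a unique $\Phi:\Lambda\to\mathbb R^2$ with $\Delta^\Lambda\Phi=0$ such
that $\Phi(x)-x$ is periodic with mean zero. Put
\[
V(x)=\tfrac12\sum_yw_{xy}\bigl(\Phi(y)-\Phi(x)\bigr)^{\otimes2},
\]
and let $\bar V$ be its mean. The martingale $\Phi(X_\tau)$ has bounded jumps and predictable quadratic
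variation $2\int_0^\tau V(X_s)\,ds\sim2\bar V\tau$. By the martingale central limit theorem, our normalization
of the weights says that $\bar V=\frac12\delta_0^2\,\mathrm{Id}$. Let $\Psi$ be the periodic solution with mean
zero of $\Delta^\Lambda\Psi=V-\bar V$. By uniqueness, $\Phi$ and $\Psi$ are $\mathcal G$-equivariant.

At a vertex at distance at least $\rho/2$ from $\hS$, choose a chart that identifies the graph with $h\Lambda$
and a parallel trivialization, and set
\[
v^\delta(hx)=v\bigl(h\Phi(x)\bigr)+h^2\,\Psi(x):\nabla^2v(hx),
\]
where the colon denotes contraction of matrices. By equivariance this does not depend on the chart. At the
other vertices set $v^\delta=v$. The two definitions agree where $v$ is parallel. Thus
$\hD^\delta v^\delta=0=\hD v$ at the vertices within $3\rho/4$ of $\hS$.

At the remaining vertices, apply Taylor's formula at $h\Phi(x)$. The first-order term vanishes since
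$\Delta^\Lambda\Phi=0$, and we get
\[
\hD^\delta v^\delta=-h^2V:\nabla^2v+h^2(V-\bar V):\nabla^2v+O(h^3\|v\|_{C^3})
=\delta^2\hD v+O(h^3\|v\|_{C^3}).
\]
So $v^\delta-v$ and $L^\delta v^\delta-\hD v$ are $O(h\|v\|_{C^3})$ at all vertices. The sections $v$ and $\hD v$
vary by $O(h\|v\|_{C^3})$ over a cell, which proves the lemma with $J_0$ in place of $J$. Changing $J_0$ to $J$
adds terms of size $O(\|v\|_{C^3})$ on a set of area $O(h^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $w$ be the projection of $u$ onto the eigensections of $\hD$ with eigenvalues at most $\rho^{-2}$. Then
\[
Q(u-w)\le\rho^2,\qquad Q(w)\le1,\qquad\|\hD w\|\le1,\qquad\|(\rho^2\hD)^nw\|\le1\quad(n\ge0).
\]
A point at distance at least $\rho$ from $\hS$ is the center of a Euclidean disc of radius $c\rho$. Rescaling
this disc and applying interior elliptic estimates, we get at such points
\begin{equation}\label{eq:interior}
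|\nabla^jw|\lesssim\rho^{-1-j},\qquad j\le3 .
\end{equation}

Fix $p\in\hS$. For small $r$, let $B_r$ be the ball of radius $r$ around $p$, let $A_r=B_{2r}\setminus B_r$, and
let $E(r)=\int_{B_r}|\nabla w|^2$. Let $s_r$ be the parallel section over $B_{2r}\setminus\{p\}$ that is closest
to $w$ in $L^2(A_r)$; it is zero if the monodromy has no fixed vector. Rellich's theorem and scaling give the
Poincar\'e inequalities
\begin{equation}\label{eq:poinc2}
\int_{A_r}|w-s_r|^2\lesssim r^2\bigl(E(2r)-E(r)\bigr),\qquad
\int_{B_{2r}}|w-s_r|^2\lesssim r^2E(2r).
\end{equation}
Let $0\le\chi_r\le1$ be a radial cutoff, equal to $1$ on $B_r$ and supported in $B_{2r}$, with
$|\nabla^j\chi_r|\lesssim r^{-j}$. Pairing $\hD w$ with $\chi_r(w-s_r)$, we have
\[
\tfrac12\int\chi_r|\nabla w|^2=\langle\hD w,\chi_r(w-s_r)\rangle
-\tfrac12\int_{A_r}\langle\nabla w,\nabla\chi_r\otimes(w-s_r)\rangle .
\]
By \eqref{eq:poinc2}, $E(r)\le K\bigl(r+E(2r)-E(r)\bigr)$ for a constant $K$. That is,
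\[
E(r)\le\frac K{K+1}\,E(2r)+r .
\]
Iterating, we find $\gamma\in(0,\frac12)$ with $E(r)\lesssim r^{2\gamma}$.

Let $v$ be $w$ with $\chi_\rho(w-s_\rho)$ subtracted at each $p\in\hS$. It equals $s_\rho$ on $B_\rho$, so it is
$\rho$-flat. By \eqref{eq:poinc2}, $Q(w-v)\lesssim\sum_pE(2\rho)\lesssim\rho^{2\gamma}$, and hence
$Q(u-v)\lesssim\rho^{2\gamma}$. Finally, $|s_\rho|$ is constant and is at most $\sup_{A_\rho}|w|$. So
\eqref{eq:interior} gives $\|v\|_{C^3}\lesssim\rho^{-4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic analysis for periodic
structures}, North-Holland, 1978.

\bibitem{Car} T. K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math. 109 (1985),
399--405.

\bibitem{Che} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. 18
(1983), 575--657.

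\bibitem{CJK} G. Chinta, J. Jorgenson and A. Karlsson, \emph{Zeta functions, heat kernels, and spectral
asymptotics on degenerating families of discrete tori}, Nagoya Math. J. 198 (2010), 121--172.

\bibitem{Del} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs},
Rev. Mat. Iberoamericana 15 (1999), 181--232.

\bibitem{DD} B. Duplantier and F. David, \emph{Exact partition functions and correlation functions of multiple
Hamiltonian walks on the Manhattan lattice}, J. Stat. Phys. 51 (1988), 327--434.

\bibitem{Ein} U. Einmahl, \emph{Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate
case}, J. Multivariate Anal. 28 (1989), 20--68.

\bibitem{Fin1} S. Finski, \emph{Finite difference method on flat surfaces with a flat unitary vector bundle},
arXiv:2001.04862.

\bibitem{Fin2} S. Finski, \emph{Spanning trees, cycle-rooted spanning forests on discretizations of flat
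surfaces and analytic torsion}, Math. Z. (2022), doi:10.1007/s00209-022-03020-9.

\bibitem{Gre} R. L. Greenblatt, \emph{Discrete and zeta-regularized determinants of the Laplacian on polygonal
domains with Dirichlet boundary conditions}, J. Math. Phys. 64 (2023), 043301.

\bibitem{IK} K. Izyurov and M. Khristoforov, \emph{Asymptotics of the determinant of discrete Laplacians on
triangulated and quadrangulated surfaces}, Comm. Math. Phys. 394 (2022); arXiv:2007.08941.

\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), no.~4,
part II, 1--23.

\bibitem{Ken} R. Kenyon, \emph{The asymptotic determinant of the discrete Laplacian}, Acta Math. 185 (2000),
239--286.

\bibitem{MNT} K. Mikami, S. Nakamura and Y. Tadano, \emph{Continuum limit for Laplace and elliptic operators on
lattices}, arXiv:2307.08894.

\bibitem{NRS} M. Nursultanov, J. Rowlett and D. A. Sher, \emph{The heat kernel on curvilinear polygonal domains
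in surfaces}, arXiv:1905.00259.

\bibitem{PS} O. Post and J. Simmer, \emph{Approximation of fractals by discrete graphs: norm resolvent and
spectral convergence}, arXiv:1704.00064.

\bibitem{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University
Press, 1944.

\bibitem{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5
(1971), 299--308.

\end{thebibliography}

\end{document}
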